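\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newcommand{\h}{\mathfrak h}
\newcommand{\sll}{\mathfrak{sl}}
\newcommand{\psl}{\mathfrak{psl}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\ad}{{\rm ad}\,}
\newcommand{\Ad}{{\rm Ad}\,}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathcal P}
\newcommand{\dm}{\diamond}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title[Bijections preserving zeros of polynomials]{On linear bijections preserving zeros of noncommutative polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chebotar, Fong and Lee conjectured that a linear bijection of $M_n(F)$ preserving the zeros of a noncommutative polynomial in $k$ variables is standard once $n$ is large compared with $k$. We prove this, with the corrections that the statement requires, for arbitrary polynomials over every infinite field. In characteristic $0$ it suffices that $n\ge5$ and $k<(n-1)^2$, and the conclusion fails for $k=(n-1)^2+1$. We also show that a polynomial with a scalar zero has exceptional preservers in at most one size $n\ge5$, and that no bounded exceptional preservers exist on infinite dimensional separable Hilbert space.
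\end{abstract}

\maketitle

\section{Introduction}

Chebotar, Fong and Lee \cite[Problem 1.1]{CFL} asked for a description of the linear maps $\phi$ of $M_n(F)$ such that
$$p(x_1,\dots,x_k)=0\ \Longrightarrow\ p(\phi(x_1),\dots,\phi(x_k))=0,$$
where $p$ is a given noncommutative polynomial. They conjectured that if $\phi$ is bijective and $n$ is large compared with $k$, then $\phi$ is \emph{standard}, that is, a multiple of an automorphism or antiautomorphism plus a map with scalar values (see also \cite[Section 1]{GK}).

The case of one variable was treated in \cite{How,BPW}, and the commutator in \cite{Wat}. The general results in several variables known to us concern multilinear polynomials. Guterman and Kuzma \cite{GK} handled several classes of them. Alaminos, Bre\v sar, \v Spenko and Villena \cite{ABSV} handled those of degree less than $2n$, in characteristic $0$ and for $\phi(1)$ scalar. The latter work uses the Platonov--\DJ okovi\'c description of the groups containing all inner automorphisms \cite{PD}. Bre\v sar and \v Spenko \cite{BS} gave the Lie algebra version of that description, and applied it to $f$-derivations under the same bound on the degree.

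In Section 2 we settle the conjecture over infinite fields, with no restriction on the shape or degree of $p$. Two corrections to it are unavoidable. The zero set must not be an affine subspace, as it is for a polynomial identity. Moreover, unless $\phi(1)$ is scalar and ${\rm char}\,F\nmid n$, one has to allow the maps $x\mapsto axb$ and $x\mapsto x+\tr(x)c$. With these corrections the conjecture holds for $n\ge5$ and $k\le(n-1)(n-2)$, and in characteristic $0$ for $k<(n-1)^2$ (Theorem \ref{A}). The last bound is best possible up to one variable. For a polynomial with a scalar zero and any number of variables, exceptional preservers can occur only in the first size where the zero set is not affine (Theorem \ref{B}). In that size every conceivable group of preservers does occur.

The use of groups containing inner automorphisms is due to Platonov and \DJ okovi\'c. What we add is a way to rule out the large groups without looking at $p$. The block diagonal zeros form a direct product, and a large group mixes its two factors. This forces the factors to be invariant under translations. Singular maps, finite fields and sizes $n\le4$ are not treated.

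In Section 3 we apply the same idea to bounded operators on Hilbert space, where polynomials in one variable were considered by \v Semrl \cite{Sem}.

\section{Preservers on matrix algebras}

\subsection{Notation}
The following assumptions are in force in the whole section:
\begin{itemize}
\item $F$ is an infinite field, with algebraic closure $K$,
\item $n\ge5$ and $m=n-1$.
\end{itemize}
Let $\PP$ be any set of polynomials over $F$ in $k$ noncommuting variables, and let $Z_r\subseteq M_r(F)^k=F^k\otimes M_r(F)$ be the set of their common zeros. We call $Z_r$ \emph{affine} if it is empty or a translate of a linear subspace. We will constantly use two facts: the diagonal blocks of a block triangular zero are zeros, and a direct sum of zeros is a zero.

Linear maps act on tuples entrywise. A \emph{preserver} is a linear bijection $\phi$ of $M_n(F)$ with $\phi(Z_n)\subseteq Z_n$. The symbol $x^\sharp$ stands either for $x$ or for its transpose, and $\theta$ always denotes a map $x\mapsto ax^\sharp a^{-1}$. A map is \emph{standard} if it has the form $x\mapsto\alpha\theta(x)+\mu(x)1$ with $\alpha\neq0$ and $\mu$ a linear functional.

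We write $M_n=M_n(K)$. For $a,u,v\in M_n$ define operators on $M_n$ by
$$L_a(x)=ax,\qquad R_a(x)=xa,\qquad (u\dm v)(x)=\tr(vx)u,$$
and put $u\wedge v=u\dm v-v\dm u$. Note that $(u\dm v)(u'\dm v')=\tr(vu')\,u\dm v'$. Let
$$\mathcal C=\{L_a+R_b+c\dm1+1\dm z\mid a,b,c,z\in M_n\}.$$
Weights are taken with respect to the torus $T$ of conjugations by diagonal matrices, so that the matrix unit $e_{ij}$ has weight $\epsilon_i-\epsilon_j$. We put $e=e_{nn}$.

\subsection{Known results}
We list the facts that will be needed.

\begin{enumerate}
\item\label{noeth} An affine bijection of $F^r$ that maps a Zariski closed set into itself maps it onto itself. This follows from the descending chain condition.

\item\label{cell} Let $G$ be a smooth affine group over a field. The centralizer of a torus in $G$ is smooth, and its Lie algebra is the fixed space of the torus. A cocharacter of $G$ determines smooth subgroups $U^-,G_0,U^+$, compatibly with inclusions of groups. Here $G_0$ is its centralizer, the three Lie algebras are the negative, zero and positive weight spaces, and the product map $U^-\times G_0\times U^+\to G$ is an open immersion \cite[Proposition 2.1.8]{CGP}.

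\item\label{dieu} Over any field, a linear bijection of the square matrices that preserves singular matrices has the form $x\mapsto ax^\sharp b$ \cite{Die}.

\item\label{stein} In any characteristic, for $n\ge5$, every automorphism of the simple Lie algebra $\psl_n=\sll_n/(\sll_n\cap K1)$ is induced by some $\pm\theta$ \cite{St}.

\item\label{bs} In characteristic $0$, a Lie algebra of operators on $M_n$ containing all inner derivations either lies in $\mathcal C$ or contains the orthogonal Lie algebra $\mathfrak{so}(n^2-1)$ of the trace form on $\sll_n$. This is read off from \cite[Theorem 2.2]{BS}, which rests on \cite{PD}.
\end{enumerate}

By \eqref{noeth} the preservers form a Zariski closed subgroup $\Gamma$ of $GL_{n^2}(F)$. Let $H$ be its Zariski closure over $K$, and $\h$ the Lie algebra of $H$. Then $H$ is smooth and defined over $F$, we have $H(F)=\Gamma$, and $H$ contains all inner automorphisms of $M_n$. Thus $\h$ contains all inner derivations and is normalized by $H$.

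\subsection{Groups containing inner automorphisms}
We start with two lemmas. In the first one, $v,w$ are columns and $\xi,\eta$ are rows.

\begin{lemma}\label{four}
Let $d$ be an operator on $M_n$. Suppose that $\eta\, d(v\xi)w=0$ whenever $v,w$ are linearly independent, $\xi,\eta$ are linearly independent, and $\xi v=\xi w=\eta v=\eta w=0$. Then $d\in\mathcal C$.
\end{lemma}

\begin{proof}
Let $X\subseteq K^{4n}$ be defined by the four equations. Its part where $v,w$ are independent is irreducible of codimension $4$, and the equations have independent differentials there. The rest of $X$ has codimension at least $n+1>4$ in $K^{4n}$. So $X$ is an irreducible, generically reduced complete intersection, and the four forms generate a prime ideal. The form $\eta\, d(v\xi)w$ lies in this ideal and is linear in each of the four vectors. Hence it equals
$$(\xi w)(\eta av)+(\eta v)(\xi bw)+(\xi v)(\eta cw)+(\eta w)(\xi zv)$$
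for some $a,b,c,z\in M_n$, as required.
\end{proof}

\begin{lemma}\label{add}
Let $r\ge3$ and let $b\in M_r(F)$ be nonscalar. The additive group generated by all $gbg^{-1}-b$, $g\in GL_r(F)$, contains $\sll_r(F)$.
\end{lemma}

\begin{proof}
This group is invariant under conjugation, so we may assume that $b_{21}\ne0$. Take $\tau\in F\setminus\{0,1\}$ and put $g_i=1+(\tau-1)e_{ii}$. Then $(\Ad g_1-1)(\Ad g_2-1)b$ is a nonzero multiple of $b_{12}e_{12}+b_{21}e_{21}$. Applying $\Ad(1+e_{32})-1$ gives a nonzero multiple of $e_{31}$. The conjugates of that matrix generate $\sll_r(F)$ additively.
\end{proof}

Two properties of $H$ describe how it mixes the summands of $M_m\oplus Ke$:
\begin{itemize}
\item[(A)] for some $d\in\h$, the upper left $m\times m$ block of $d(e)$ is not scalar;
\item[(B)] for some $d\in\h$ and $y\in\sll_m$, the $(n,n)$ entry of $d(y)$ is not $0$.
\end{itemize}
Let $V$ be the space of matrices with zero diagonal, with the quadratic form $\sum_{i<j}x_{ij}x_{ji}$. The connected group $SO(V)$ acts on $M_n$, fixing the diagonal matrices.

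In characteristic $0$ the next proposition is essentially contained in \cite{PD}; for positive characteristic compare \cite{Gur}. We give a direct proof of the coarse statement that we need.

\begin{proposition}\label{tri}
One of the following holds.
\begin{enumerate}
\item[(a)] $\h\not\subseteq\mathcal C$, $H\supseteq SO(V)$, and $H$ satisfies {\rm(A)} and {\rm(B)}.
\item[(b)] For some bijection $t(x)=x+\gamma\,\tr(x)1$ with $\gamma\in F$, the group $t^{-1}\Gamma t$ consists of maps $x\mapsto ax^\sharp b$, and it contains all $x\mapsto axb$ with $a,b\in SL_n(F)$. If $\gamma\ne0$, then $H$ satisfies {\rm(A)} and {\rm(B)}.
\item[(c)] Every $\phi\in\Gamma$ has the form
\begin{equation}\label{form}\tag{$*$}
\phi(x)=\alpha\theta(x)+\mu(x)1+\tr(x)c
\end{equation}
over $F$. If some element of $\Gamma$ is not standard, then $H$ satisfies {\rm(A)}, and if in addition ${\rm char}\,F\nmid n$, one can always take $\mu=0$.
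\end{enumerate}
\end{proposition}

\begin{proof}
The operators of weight $\lambda_0=\epsilon_1+\epsilon_2-\epsilon_3-\epsilon_4$ are spanned by
$$e_{13}\dm e_{24},\quad e_{24}\dm e_{13},\quad e_{14}\dm e_{23},\quad e_{23}\dm e_{14}.$$
The transpositions $(12)$ and $(34)$ together permute these four operators transitively. The nonzero weights of $\mathcal C$ are roots.

\smallskip
\emph{Case 1: $\h_{\lambda_0}\ne0$.} Then $\h\not\subseteq\mathcal C$. Choose $d\in\h_{\lambda_0}$ in which $e_{24}\dm e_{13}$ occurs, and $d'\in\h$ of weight $\epsilon_3+\epsilon_5-\epsilon_1-\epsilon_4$ in which $e_{31}\dm e_{54}$ occurs. Then
$$[d,d']=\beta\, e_{24}\dm e_{54}+\beta'e_{54}\dm e_{24},\qquad\beta\ne0.$$
If $\beta+\beta'=0$, then $e_{24}\wedge e_{54}\in\h$. Otherwise a bracket with $\ad e_{25}$ gives $e_{24}\dm e_{24}\in\h$, so $u\dm u\in\h$ for all rank one nilpotents $u$. Since $[u\dm u,v\dm v]=\tr(uv)\,u\wedge v$, density gives $u\wedge v\in\h$ for all rank one nilpotents $u,v$. So $e_{24}\wedge e_{54}\in\h$ in either case.

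This operator has weight $\lambda_1=\epsilon_2+\epsilon_5-2\epsilon_4$. The space $E$ of all operators of weight $\lambda_1$ satisfies $E^2=0$, and no other positive multiple of $\lambda_1$ is a weight. Apply \eqref{cell} to the centralizer of $(\ker\lambda_1)^\circ$ in $H$ and a cocharacter of $T$ that is positive on $\lambda_1$. We get a $T$-stable subgroup of $1+E$ with Lie algebra $\h_{\lambda_1}$. Such a subgroup comes from a linear subspace of $E$, so it equals $1+\h_{\lambda_1}$.

For off-diagonal matrix units $u,w$ that are neither equal nor transposed, write $u\sim w$ if the root subgroup $1+K(u\wedge w)$ of $SO(V)$ lies in $H$. We have shown that $e_{ij}\sim e_{lj}$ for distinct $i,j,l$. By the commutator relations in $SO(V)$, if $u\sim e_{rs}$ and $e_{sr}\sim w$, then $u\sim w$, provided $u,w$ are neither equal nor transposed. Passing through $e_{rj}$ and $e_{jr}$ gives $e_{ij}\sim e_{lr}$ for $r\notin\{i,j\}$ and $l\notin\{j,r\}$. This covers the pairs in a common row and the pairs with disjoint indices. The remaining pairs are $e_{ij},e_{li}$, and for them we pass through $e_{rs}$ with $r,s\notin\{i,j,l\}$. So $H$ contains all root subgroups of $SO(V)$, and hence $SO(V)$.

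Finally, let $v=e_{nn}+e_{3n}-e_{n3}-e_{33}$. The operator $d=e_{12}\wedge v$ is conjugate to $e_{12}\wedge e_{34}$, so it lies in $\h$. As $d(e)=e_{12}$ and $d(e_{21})=-v$, both (A) and (B) hold. This is (a).

\smallskip
From now on let $\h_{\lambda_0}=0$. Then $\tr(e_{31}d(e_{42}))=0$ for all $d\in\h$. Conjugating and using Lemma \ref{four}, we get $\h\subseteq\mathcal C$. Let $Y$ be the space of all $y=(y_0,y_1,y_2)\in K^3$ such that
$$d_{y,u}=y_0L_u+y_1\,u\dm1+y_2\,1\dm u\in\h$$
for one, and hence every, rank one nilpotent $u$. It is defined over $F$. Modulo inner derivations, $\h$ is spanned by the operators $d_{y,e_{ij}}$ and by operators $L_a+c\dm1+1\dm z$ with $a,c,z$ diagonal. For the latter, a bracket with $\ad e_{ij}$ gives
$$(a_{ii}-a_{jj},\,c_{ii}-c_{jj},\,z_{ii}-z_{jj})\in Y.$$
So if $y_0$, $y_1$ or $y_2$ vanishes on $Y$, then $a$, $c$ or $z$, respectively, is scalar.

Put $B(y,y')=y_0y_2'+y_1y_0'+ny_1y_2'$. For $y,y'\in Y$ we compute
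$$[d_{y,e_{13}},d_{y',e_{24}}]=B(y,y')\,e_{13}\dm e_{24}-B(y',y)\,e_{24}\dm e_{13}.$$
This lies in $\h_{\lambda_0}$, so $B=0$ on $Y\times Y$.

\smallskip
\emph{Case 2: $Y$ contains a vector $(1,\gamma',\gamma)$.} From $B=0$ we obtain $\gamma+\gamma'+n\gamma\gamma'=0$ and $Y=K(1,\gamma',\gamma)$. Thus $\gamma\in F$, the map $t=1+\gamma\,1\dm1$ has inverse $1+\gamma'\,1\dm1$, and $d_{(1,\gamma',\gamma),u}=tL_ut^{-1}$. If $\gamma\ne0$, this operator with $u=e_{12}$ shows that (A) and (B) hold.

Replace $H$ by $t^{-1}Ht$, so that $Y=K(1,0,0)$. Since $[1\dm1,L_u]=1\dm u-u\dm1$, the operator $1\dm 1$ does not occur in $\h$. Hence $\h$ consists of operators $L_a+R_b$, and it contains those with $a,b\in\sll_n$. It follows that $\dim\h x\le2n-1$ if $x$ has rank one, while $\dim\h x\ge4n-6$ if $x$ has larger rank. As $H$ normalizes $\h$, it preserves rank one matrices, and hence singular ones. By \eqref{dieu} its elements have the form $x\mapsto ax^\sharp b$.

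We have $\dim H\ge2n^2-2$ and $H$ contains the inner automorphisms. So $\{a\mid L_a\in H\}$ is a noncentral normal subgroup of $GL_n(K)$, and it contains $SL_n(K)$. Composing with inner automorphisms gives (b).

\smallskip
\emph{Case 3: $y_0=0$ on $Y$.} Now $ny_1y_2'=0$ on $Y\times Y$. If $y_1=0$ on $Y$, then $\h$ preserves $K1$. If $y_2=0$ on $Y$, it preserves $\sll_n$. If ${\rm char}\,F\mid n$, it preserves both. At least one of these situations occurs. The only line and the only hyperplane invariant under all inner derivations are $K1$ and $\sll_n$, so $H$ preserves each of them whenever $\h$ does.

Thus $H$ acts on $\psl_n$, realized as $M_n/K1$, $\sll_n$ or $\sll_n/K1$. There $\h$ acts by operators $\ad a+\delta$ with $\delta\in K$, and the derived algebra of its image is $\ad\psl_n$. Each $\phi\in\Gamma$ normalizes $\ad\psl_n$. By \eqref{stein} and Schur's lemma it acts on $\psl_n$ as some $\alpha\theta$. So $\phi-\alpha\theta$ maps $\sll_n$ into $K1$, which is \eqref{form} over $K$. If $y_2=0$ on $Y$ and ${\rm char}\,F\nmid n$, then $\phi-\alpha\theta$ vanishes on $\sll_n$, and we can take $\mu=0$.

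To descend to $F$, let $x\in M_n(F)$ be a rank one nilpotent. Then $\phi(x)-\mu(x)1$ has rank one. If $\phi(x)$ is diagonal, $\mu(x)$ is one of its entries. If not, a $2\times2$ minor containing exactly one diagonal entry expresses $\mu(x)$ through the entries of $\phi(x)$. So $\mu(x)\in F$, and $\alpha\theta$ maps $\sll_n(F)$ into $M_n(F)$. The relation $e_{12}e_{23}=e_{13}$ gives $\alpha\in F$. Hence $\theta$ is defined over $F$, and the Skolem--Noether theorem gives \eqref{form} over $F$.

Suppose that $y_1=0$ on $Y$. For $u\in M_n$ we have $\phi\circ\ad u=d\circ\phi$ with $d=\ad a+\delta+1\dm z$. On $\psl_n$ this forces $\delta=0$ and $a\in\pm\theta(u)+K1$. Evaluating at a matrix of trace $1$ then gives $[\theta(u),c]\in K1$. As $u$ is arbitrary, $c$ is scalar and $\phi$ is standard.

Suppose instead that $y_1\ne0$ for some $y\in Y$. Then $d_{y,e_{12}}$ shows that (A) holds, and $y_2=0$ on $Y$ if ${\rm char}\,F\nmid n$. This proves (c).
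\end{proof}

\subsection{Main results}
The following lemma is the point at which the polynomials enter. If $Z_1=s+W$ with $W$ a subspace of $F^k$, we put
$$\Lambda_r=s\otimes1+W\otimes M_r(F).$$
This is the set of tuples satisfying all affine equations that hold on $Z_1$.

\begin{lemma}\label{key}
Suppose that $Z_1\ne\emptyset$ and that $H$ satisfies {\rm(A)}. Then $Z_1$ is affine and $\Lambda_m\subseteq Z_m$. If $H$ also satisfies {\rm(B)}, then $Z_m=\Lambda_m$.
\end{lemma}

\begin{proof}
Let $H_0$ be the centralizer in $H$ of the cocharacter $\tau\mapsto\Ad(1-e+\tau e)$. Since $H(F)$ is dense in $H$, \eqref{cell} shows that $H_0(F)$ is dense in $H_0$. An element $h\in H_0$ preserves $M_m\oplus Ke$, so we can write
$$h(y\oplus\sigma)=(h_1(y)+\sigma b)\oplus(\tr(cy)+\beta\sigma)$$
with $b,c\in M_m$. The Lie algebra of $H_0$ is the weight zero part of $\h$. Hence (A) implies that $b$ is nonscalar for a generic element of $H_0^\circ$, and (B) implies the same for $c$. We may therefore fix $h\in\Gamma\cap H_0$ such that $h_1$ is invertible, $\beta\ne0$, $b$ is nonscalar, and, if (B) holds, $c$ is nonscalar. This $h$ maps $Z_m\times Z_1$ into itself.

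For each $s\in Z_1$, the affine bijection $y\mapsto h_1(y)+s\otimes b$ maps $Z_m$ into itself, and hence onto itself by \eqref{noeth}. Comparing two of these maps, we see that $Z_m$ is invariant under translation by $(s-s')\otimes b$ for all $s,s'\in Z_1$. Let $W$ be the span of the differences $s-s'$. As $Z_m$ is invariant under conjugation, Lemma \ref{add} gives
$$Z_m+W\otimes\sll_m(F)=Z_m.$$

Fix $s\in Z_1$. For $w\in W$ the diagonal tuple $s\otimes1+w\otimes(e_{11}-e_{22})$ is a zero, so $s+w\in Z_1$. Thus $Z_1=s+W$. Consequently $s\otimes1+w\otimes e_{11}\in Z_m$, and adding $W\otimes\sll_m(F)$ we get $\Lambda_m\subseteq Z_m$.

Assume (B), and let $y,y'\in Z_m$. The tuples $\tr(cy)+\beta s$ and $\tr(cy')+\beta s$ lie in $Z_1$, so $\tr(c(y-y'))\in W$. Let $y'$ run over the conjugates of $y$. By Lemma \ref{add}, $\tr(uy)\in W$ for all $u\in\sll_m(F)$. This means that $y\in s'\otimes1+W\otimes M_m(F)$ for some $s'\in F^k$. Subtracting an element of $W\otimes\sll_m(F)$, we obtain a zero of the form $s'\otimes1+w\otimes e_{11}$. Hence $s'\in Z_1$ and $y\in\Lambda_m$.
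\end{proof}

We can now prove the conjecture of Chebotar, Fong and Lee in its corrected form.

\begin{theorem}\label{A}
Suppose that $Z_n$ is not affine, and that either $k\le(n-1)(n-2)$, or ${\rm char}\,F=0$ and $k<(n-1)^2$. Then every preserver has the form
$$\phi(x)=ax^\sharp b+\mu(x)1+\tr(x)c,$$
where $a,b\in GL_n(F)$, $c\in M_n(F)$, and $\mu$ is a linear functional. If $\phi(1)$ is scalar and ${\rm char}\,F\nmid n$, then $\phi$ is standard.
\end{theorem}

\begin{proof}
Both assertions are immediate in cases (b) and (c) of Proposition \ref{tri}. We assume (a) and show that $Z_n$ is affine.

Let $N^+$ and $N^-$ be spanned by the $e_{in}$ and the $e_{ni}$, $i<n$, respectively. Put $U=U_0\oplus N^+\oplus N^-$, where $U_0=\sll_m$ in characteristic $0$, and $U_0=V\cap M_m$ otherwise. Then $U$ is a nondegenerate quadratic space and $k\le\dim U_0$. Its orthogonal complement with respect to the trace form lies in $M_m\oplus Ke$ and contains $1$ and $e$. By (a) and \eqref{bs}, $H$ contains $SO(U)$, acting trivially on this complement. The group $H$ preserves the Zariski closure $\overline Z$ of $Z_n$ over $K$, and $\PP$ vanishes on $\overline Z$.

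Let $x\in Z_n$. The vectors of $U$ orthogonal to $x_1,\dots,x_k$ form a space of dimension at least $2m$. This space contains a totally singular subspace of dimension $m$. Since $2m<\dim U$, Witt's theorem gives $g\in SO(U)$ mapping that subspace onto $N^+$. Then $g(x)\in\overline Z$ is block triangular, and it has the same $(n,n)$ entries as $x$. Therefore the $(n,n)$ entries of every $x\in Z_n$ form an element of $Z_1$.

In particular $Z_1\ne\emptyset$, and Lemma \ref{key} gives $Z_1=s+W$ and $Z_m=\Lambda_m$. Let $\ell$ be an affine function vanishing on $Z_1$, and let $x\in Z_n$. Every conjugate of the matrix $\ell(x)$ has $(n,n)$ entry $0$, so $\ell(x)=0$. Hence $Z_n\subseteq\Lambda_n$.

Conversely, $Z_n$ contains $Z_m\times Z_1$. So $\overline Z$ contains every tuple $s\otimes1+\sum_jw_j\otimes y_j$ with $y_j\in M_m\oplus Ke$, where $w_1,\dots,w_r$ is a basis of $W$. Now take generic $y_1,\dots,y_r\in M_n$. Their components in $U$ span a nonsingular quadratic space of dimension $r\le\dim U_0$, which embeds isometrically in $U_0$. By Witt's theorem an element of $O(U)$ moves these components into $U_0$. After composing with a reflection in a vector of $N^++N^-$ if necessary, this element lies in $SO(U)$. Thus $\overline Z$ contains the generic point of $\Lambda_n$, and $Z_n=\Lambda_n$.
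\end{proof}

In the second theorem the number of variables is arbitrary.

\begin{theorem}\label{B}
Suppose that $Z_1\ne\emptyset$ and that $Z_{n-1}$ is not affine. Then every preserver has the form \eqref{form}. Unless $Z_1$ is a proper affine subspace of $F^k$, every preserver is standard.
\end{theorem}

\begin{proof}
Lemma \ref{key} excludes case (a) of Proposition \ref{tri}, and case (b) with $\gamma\ne0$.

Suppose that (b) holds with $\gamma=0$, and let $s\in Z_1$. Multiplying $s\otimes1$ by diagonal matrices of determinant $1$, we get $Fs\subseteq Z_1$. For $y\in Z_m$, a column $v$, a row $\xi$ and $\tau\ne0$, the tuple
$$\begin{pmatrix}1&v/\tau\\0&1\end{pmatrix}
\begin{pmatrix}y&0\\0&\tau^2s\end{pmatrix}
\begin{pmatrix}1&0\\\xi/\tau&1\end{pmatrix}
=\begin{pmatrix}y+s\otimes v\xi&\tau s\otimes v\\\tau s\otimes\xi&\tau^2s\end{pmatrix}$$
is a zero. So it is a zero for $\tau=0$ as well, and $y+s\otimes v\xi\in Z_m$. As $0\in Z_m$, we get $W\otimes M_m(F)\subseteq Z_m$, where $W$ is the span of $Z_1$.

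On the other hand, acting on $y\oplus0$ shows that $ayb\in Z_m$ for all invertible $a,b\in M_m(F)$, and hence for all $a,b$. Thus each $k$-tuple of corresponding entries of $y$ lies in $Z_1$. So $Z_m=W\otimes M_m(F)$, a contradiction.

Hence (c) holds. If some preserver is not standard, then (A) holds, so $Z_1$ is affine and $\Lambda_m\subseteq Z_m$. Since $Z_m$ is not the whole space, $Z_1\ne F^k$.
\end{proof}

If $Z_1\ne\emptyset$ and $Z_n$ is affine, then so is $Z_{n-1}$, which is a slice of $Z_n$. This gives the following consequence.

\begin{corollary}
Suppose that $\PP$ has a scalar zero. There is at most one $n\ge5$ such that $Z_n$ is not affine and has a preserver not of the form \eqref{form}.
\end{corollary}

\subsection{Examples}
For the rest of the section $F$ is algebraically closed of characteristic $0$.

Let $\Delta(x_1,\dots,x_{n^2})$ be the determinant of $n^2$ matrices regarded as vectors. By Formanek's solution of Regev's conjecture \cite{For}, the function $\Delta(x)\Delta(y)1$ is given by a multilinear noncommutative polynomial. Following Razmyslov, we can absorb traces into it by means of the identity
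$$\sum_i\Delta(x_1,\dots,zx_i,\dots,x_{n^2})=n\,\tr(z)\Delta(x).$$
Conjugation invariants are generated by traces of words \cite{Pro}. So $\Delta(x)\Delta(y)\omega(z)1$ is a noncommutative polynomial for every invariant $\omega$, and it can be chosen multilinear if $\omega$ is multilinear. The next lemma is a well-known consequence.

\begin{lemma}\label{cond}
Let $\omega$ be a conjugation invariant polynomial function on $M_n^k$ that vanishes on all tuples with a common nontrivial invariant subspace. Then $\omega^j1$ is a noncommutative polynomial for some $j\ge1$.
\end{lemma}

\begin{proof}
Let $J$ be the ideal of the ring of invariants generated by all $\Delta(u)\Delta(v)$, where $u,v$ are tuples of words. The elements of $J1$ are noncommutative polynomials. By Burnside's theorem, $\omega$ vanishes on the zero set of $J$. The Nullstellensatz and the Reynolds operator give $\omega^j\in J$.
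\end{proof}

\begin{proposition}
For $k=(n-1)^2+1$ there is a polynomial whose zero set in $M_n^k$ is not affine and has a unital preserver not of the form given in Theorem \ref{A}.
\end{proposition}

\begin{proof}
Put $x^0=x-\frac1n\tr(x)1$ and $\omega=\det\bigl(\tr(x_i^0x_j^0)\bigr)_{i,j\le k}$. This function is nonzero, as $k\le n^2-1$. On the trace zero matrices that preserve a given subspace of dimension $r$, where $0<r<n$, the trace form has rank $r^2+(n-r)^2-1<k$. So Lemma \ref{cond} applies, and $\{\omega=0\}$ is the zero set of a polynomial. It is a proper subset that spans $M_n^k$ and contains $0$, so it is not affine. It is preserved by the orthogonal group of $\sll_n$, acting trivially on $1$. This group has dimension $\frac12(n^2-1)(n^2-2)>4n^2$, while the maps in Theorem \ref{A} depend on at most $4n^2$ parameters.
\end{proof}

The additional terms in Theorem \ref{A} are needed for every $n$. The maps $x\mapsto x+\tr(x)c$ preserve the zeros of $x_1^2$. Next, let $\omega_0\ne0$ be an invariant of pairs of matrices as in Lemma \ref{cond}. For large $j$ the lemma applies to $\det(x_1)^j\omega_0(x_1^{-1}x_2,x_1^{-1}x_3)$. It yields a polynomial in three variables whose zero set is not affine and is preserved by all maps $x\mapsto axb$ with $a,b$ invertible.

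Finally, nothing can be said about the exceptional size in general, even for multilinear polynomials.

\begin{proposition}
Every closed subgroup $G$ of $GL(M_n)$ containing the scalars and the inner automorphisms is the group of all preservers of some multilinear polynomial.
\end{proposition}

\begin{proof}
By Chevalley's theorem, $G$ is the stabilizer of a line in a rational $GL(M_n)$-module. As $G$ contains the scalars, we may take this module to be homogeneous. After a twist by a power of the determinant it embeds in a sum of copies of one tensor power of $M_n^*$. The multiplicity of $\det^{-j}$ in $(M_n^*)^{\otimes jn^2}$ is unbounded, so after a further twist it embeds in a single tensor power.

Hence $G$ is the stabilizer of $F\omega$ for a multilinear form $\omega\ne0$. Since $PGL_n$ has no nontrivial characters, $\omega$ is conjugation invariant. A bijection preserves the zeros of the multilinear polynomial $\Delta(x)\Delta(y)\omega(z)1$ if and only if it preserves $\{\omega=0\}$. As $\omega$ is square-free, this means that it stabilizes $F\omega$.
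\end{proof}

\subsection{Applications}
Let $f$ be a multilinear polynomial of degree $l\ge2$. An operator $d$ on $M_n$ is an \emph{$f$-derivation} if
$$d(f(x_1,\dots,x_l))=\sum_if(x_1,\dots,d(x_i),\dots,x_l)$$
identically. These maps were described in \cite[Corollary 2.5]{BS} for $l<2n$ and $d(1)=0$. The true threshold for the degree is of order $n^2$.

\begin{corollary}
Let $d$ be an $f$-derivation of $M_n$.
\begin{enumerate}
\item[(i)] If $f$ is not an identity of $M_{n-1}$, then $d(x)=[a,x]+\alpha x+\mu(x)1$. If also $d(1)=0$, then $d$ is a derivation.
\item[(ii)] If $f$ is not an identity of $M_n$, $l<(n-1)^2$, and $d(1)$ is scalar, then again $d(x)=[a,x]+\alpha x+\mu(x)1$.
\item[(iii)] For $f=\Delta(x)\Delta(y)z$, which has degree $2n^2+1$, every operator of trace $0$ is an $f$-derivation.
\end{enumerate}
\end{corollary}

\begin{proof}
Assertion (iii) is clear. The $f$-derivations form the Lie algebra of the group of bijections that commute with $f$, and these bijections are preservers. Each $Z_r$ contains $0$ and spans $M_r^l$, so it is affine only if $f$ is an identity of $M_r$. The stated form of $d$ therefore follows from Theorem \ref{B} in (i). In (ii) it follows from Theorem \ref{A}, applied to the subgroup stabilizing $F1$.

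It remains to consider $d(x)=\alpha x+\mu(x)1$ with $\mu(1)=-\alpha$ in the setting of (i). Let $f_i$ be obtained from $f$ by putting $x_i=1$. Then
$$\mu(f(x))1=(l-1)\alpha f(x)+\sum_i\mu(x_i)f_i(x).$$
Take all $x_i$ in a conjugate of the corner $M_m\oplus0$. The complementary $1\times1$ block gives $\mu(f(x))=0$. Some such $f(x)$ is nonscalar, so $\mu$ vanishes on $\sll_n$ by Lemma \ref{add}. Thus $\mu=-\frac\alpha n\tr$.

Suppose that $\alpha\ne0$. Taking $x_i=e$ and the other variables in $M_m\oplus0$, we find that each $f_i$ is an identity of $M_m$. Taking all variables in $M_m\oplus0$ then shows that $f$ is one as well, a contradiction. So $d=0$.
\end{proof}

\section{Preservers on operator algebras}

\subsection{Preliminaries}
In this section
\begin{itemize}
\item $A$ is the algebra of bounded operators on a separable infinite dimensional complex Hilbert space $X$.
\end{itemize}
We write $\mathcal K$ for the compact operators. The closed Lie ideals of $A$ are $0$, $\CC1$, $\mathcal K$, $\mathcal K+\CC1$ and $A$ \cite{FMS}. A closed subspace invariant under similarities is a Lie ideal. We also use the classical facts that commutators span $A$ and that no commutator is a nonzero scalar.

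Two results of Bre\v sar \cite{Br} will be needed. A linear map $g:A\to A$ with $[g(x),x]=0$ for all $x$ has the form $g(x)=\lambda x+\mu(x)1$. A commutativity preserving linear bijection of $A$ is standard, that is, of the form $\alpha\theta(x)+\mu(x)1$ with $\theta$ an automorphism or an antiautomorphism.

We call an idempotent \emph{balanced} if its range and kernel are both infinite dimensional. Observe that a nonzero operator $L_a+R_b$ on $A$ has infinite rank. This is clear if $b$ is scalar. Otherwise choose $w$ with $w,bw$ independent, and evaluate $ax+xb$ at $w$ for $x$ with $xw=0$. On $M_r$ the same argument gives rank at least $r$.

\begin{lemma}\label{corner}
Let $d$ be a bounded operator on $A$ such that $(1-e)d(x)(1-e)\in\CC(1-e)$ for every balanced idempotent $e$ and every $x\in eAe$. Then $d(x)=ax+xb+\mu(x)1$ for some $a,b\in A$ and a functional $\mu$.
\end{lemma}

\begin{proof}
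Let $v,w$ be independent vectors and $\xi,\eta$ independent bounded functionals with $\xi w=\eta v=\eta w=0$. There is a balanced idempotent $e$ with $ev=v$, $\xi e=\xi$, $ew=0$ and $\eta e=0$. Hence $\eta\,d(v\xi)w=0$.

Fix an orthogonal projection $q_0$ of rank $5$, and let $q\ge q_0$ have finite rank. By Lemma \ref{four}, the compression of $d$ to $qAq$ equals $L_a+R_b+c\dm1+1\dm z$. Taking $\xi v=1$ above shows that $c$ is scalar, so we may assume $c=0$. Then $a,b,z$ are unique once we require one fixed diagonal entry of $q_0aq_0$ to be $0$. They are therefore compatible as $q$ grows, and they define bilinear forms such that
$$\eta\,d(v\xi)w=(\eta av)(\xi w)+(\eta v)(\xi bw)+(\xi zv)(\eta w)$$
for all $v,w,\xi,\eta$. Choose a unit vector $w\in q_0X$ with $\eta w=0$, and take $\xi=w^*$. This shows that the form $a$ is bounded, and by symmetry so is $b$. Thus $a,b\in A$, and $d_1=d-L_a-R_b$ maps finite rank operators to scalars. It also satisfies the hypothesis of the lemma.

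Let $e$ be a balanced orthogonal projection, $x\in eAe$, and $\eta w=0$. There is a projection $e'\le e$ with $e-e'$ of finite rank, $e'w=0$ and $\eta e'=0$. Then $\eta\,d_1(x)w=\eta\,d_1(e'xe')w=0$. So $d_1(x)$ is scalar. Such operators $x$ span $A\cong M_3(A)$.
\end{proof}

\subsection{The theorem for Hilbert space}
Let $Z\subseteq A^k$ be the zero set of an arbitrary set of complex noncommutative polynomials.

\begin{theorem}
If $Z$ is not affine, then every bounded linear bijection $\phi$ of $A$ with $\phi(Z)=Z$ is standard.
\end{theorem}

\begin{proof}
These bijections form a closed group $\Gamma$. The set $\h$ of all $d$ with $\exp(\CC d)\subseteq\Gamma$ is a closed Lie algebra. It contains the inner derivations and is normalized by $\Gamma$. Note that $Z$ is closed under strong limits of bounded sequences.

\smallskip
\emph{Step 1: every $d\in\h$ satisfies the hypothesis of Lemma \ref{corner}.} Let $e$ be balanced and put $f=1-e$. Both $eAe$ and $fAf$ are isomorphic to $A$; let $Z_e$ and $Z_f$ be the corresponding zero sets. Suppose that the map $\delta(x)=fd(x)f$, $x\in eAe$, takes a nonscalar value.

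The operator $[\ad e,\,\cdot\,]$ is diagonalizable with finitely many eigenvalues. So we may replace $d$ by its component commuting with $\ad e$, which does not change $\delta$. For $S\in Z_e$ and $\tau\in\CC$, the affine map
$$\Psi_{\tau,S}(y)=f\exp(\tau d)(y+S)f$$
then sends $Z_f$ into itself. As $j\to\infty$, the maps $(\Psi_{-\tau/j,S'}\Psi_{\tau/j,S})^j$ converge to the translation by $\tau\delta(S-S')$. Hence $Z_f$ is invariant under translation by $\delta(D)$, where $D$ is the closed span of $Z_e-Z_e$.

Let $W\subseteq\CC^k$ be spanned by the tuples $\omega=(\eta x_iw)_i$ with $x\in Z$ and $\eta w=0$. We claim that $D\supseteq W\otimes eAe$. Identify the range of $e$ with $X\otimes X$, and put $u=w\eta\otimes1$. Then $(1+\tau u)(x\otimes1)(1-\tau u)\in Z_e$, and its coefficient at $\tau^2$ is $-\omega\otimes u$. If $\omega\ne0$, the closed Lie ideal $\{y\mid\omega\otimes y\in D\}$ thus contains the noncompact nilpotent $u$. So it is the whole algebra, which proves the claim.

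It follows that the closed Lie ideal $\{y\in A\mid Z+W\otimes y\subseteq Z\}$ contains a nonscalar element, and hence $\mathcal K$. Taking strong limits, we get $Z+W\otimes A=Z$.

Let $\ell$ be a linear functional on $\CC^k$ that vanishes on $W$. By the definition of $W$, the operator $\ell(x)$ is scalar for every $x\in Z$. Applying this to $x\oplus x'$ gives $\ell(x)=\ell(x')$ for all $x,x'\in Z$. So $Z$ is a coset of $W\otimes A$, a contradiction.

\smallskip
\emph{Step 2: every $d\in\h$ has the form $\ad a+\alpha+\mu(\cdot)1$.} By Lemma \ref{corner} we can write $d=L_a+R_b+\mu(\cdot)1$. The functional $\mu$ and the element $u=a+b$ are determined by $d$. If $d'\in\h$ has data $\mu',u'$, then $[d,d']$ is the sum of an operator $L_{a''}+R_{b''}$, a scalar-valued map, and the map $x\mapsto\mu'(x)u-\mu(x)u'$. Since $[d,d']\in\h$, the observation on ranks shows that
$$\mu'(x)u-\mu(x)u'\in\CC1\qquad(x\in A).$$

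Suppose that some $u$ is nonscalar. By conjugation we find $u,u'$ that are independent modulo $\CC1$. The displayed relation then forces $\mu=0$ for all $d\in\h$. So $L_u\in\h$, and hence $L_y,R_y\in\h$ for all $y\in\mathcal K$. Therefore $aZb\subseteq Z$ for all $a,b\in\exp\mathcal K$, and by bounded strong approximation for all $a,b\in A$. As $x+x'$ has the form $a(x\oplus x')b$, the set $Z$ is a linear subspace. This contradiction proves Step 2.

\smallskip
\emph{Step 3.} Let $\phi\in\Gamma$. Since $\phi$ normalizes $\h$, there are linear maps $g:A\to A$ and $\alpha:A\to\CC$ such that
$$\phi([a,x])\in[g(a),\phi(x)]+\alpha(a)\phi(x)+\CC1\qquad(a,x\in A).$$
The only line invariant under $\h$ is $\CC1$, so $\phi$ acts on $A/\CC1$. Comparing brackets there, we see that $\alpha$ vanishes on commutators, and so $\alpha=0$.

Putting $x=a$ gives $[g(a),\phi(a)]=0$. Hence $g(a)\in\lambda\phi(a)+\CC1$ for a fixed $\lambda$, and clearly $\lambda\ne0$. If $[a,x]=0$, then $[\phi(a),\phi(x)]$ is scalar and therefore $0$. So $\phi$ preserves commutativity, and it is standard.
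\end{proof}

\end{document}
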